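\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\begin{center}{\bf\Large Jennings' Theorem Modulo $p^2$\\[2mm]
and the Vanishing of Dimension Quotients}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{small}\begin{quote}\centerline{\sf Abstract}\medskip
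We identify all dimension subgroups of an arbitrary group over $\Z/p^2$. We deduce that the integral dimension conjecture holds, in every degree, for groups whose derived subgroup has cube-free exponent. For every odd prime $p$, it fails for a finite group whose derived subgroup has exponent $p^3$.
\end{quote}\end{small}
\tableofcontents

\section{Introduction}

For a group $G$ and a commutative ring $R$, the $n$-th dimension subgroup $D_n(G,R)$ consists of those $g\in G$ for which $g-1$ lies in the $n$-th power of the augmentation ideal of $R[G]$. It contains the term $\gamma_n(G)$ of the lower central series. We write $D_n(G)$ for $D_n(G,\Z)$. W.~Magnus \cite{Ma} proved that $D_n(G)=\gamma_n(G)$ if $G$ is free. The \emph{dimension conjecture}, that this holds for all groups, was disproved by E.~Rips \cite{Ri}. J.~A.~Sj\"ogren \cite{Sj} bounded the exponent of the dimension quotient $D_n(G)/\gamma_n(G)$, and L.~Bartholdi and R.~Mikhailov \cite{BM} showed that every prime can divide this exponent. Recently A.~Tursunbaev \cite{Tu} has determined, for each $n$, which Abelian groups occur as $n$-th dimension quotients. It remains to say what the dimension subgroups of a given group are, and when its dimension quotients vanish. Conditions for vanishing in degrees four and five were obtained by M.~Hartl, R.~Mikhailov and I.~B.~S.~Passi \cite{HMP}.

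Over $\F_p$ there is a complete answer, due to S.~A.~Jennings \cite{Je} and M.~Lazard \cite{La}:
\[ D_n(G,\F_p)=J_n:=\prod_{ip^k\ge n}\gamma_i(G)^{p^k}. \]
It implies the dimension conjecture for groups of prime exponent. Lazard also computed $D_n(G,\Z/p^e)$ for free groups. S.~Moran \cite{Mo} showed that Lazard's formula holds for all groups if $n\le p$, but can fail for $n=p+1$. The third dimension subgroup is known over every ring (\cite{PS}, \cite{Sa}, \cite{Ha}). As far as we know, no description valid for all $G$ and all $n$ has been given for any $e\ge2$.

In this paper we give such a description for $e=2$ and apply it to the integral problem. After the preliminaries in section \ref{filt}, and an identification theorem in characteristic $p$ in section \ref{ident}, we prove in section \ref{modp2} (Theorem \ref{main}) that the subgroups $D_n=D_n(G,\Z/p^2)$ are given, for $n\geq 2$, by the recursion
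\[ D_n=[D_{n-1},G]\,\big\langle x^{p^2}\ \big|\ x\in J_j,\ x^p\in D_i,\ i\le pj,\ i<n\le i+(p-1)j\big\rangle . \]
The method is to regard the graded ring of $(\Z/p^2)[G]$ as an extension of the restricted enveloping algebra which appears in Quillen's theorem \cite{Qu}, and to show that the kernel is generated by elements coming from $G$.

In section \ref{integral} we deduce (Theorem \ref{cubefree}) that
\begin{quote}
\emph{if the derived subgroup $G'$ has finite cube-free exponent, then $D_n(G)=\gamma_n(G)$ for all $n$.}
\end{quote}
There is no hypothesis on the nilpotency class, on the number of generators or on $G/G'$. In particular, the dimension conjecture holds for all groups of exponent $p^2$.

In sections \ref{forms} and \ref{cube} we show that, for every odd prime $p$, the conclusion fails when $G'$ has exponent $p^3$ (Theorem \ref{counter}). Thus, \emph{for odd $m$, the dimension conjecture holds for all groups with $(G')^m=1$ if and only if $m$ is cube-free.} At the prime $2$ it holds for $m=4$ and fails for $m=16$; we leave $m=8$ undecided. All our positive results hold for an arbitrary N-series, and in that setting the criterion has no exception (Corollary \ref{iff}).

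For background on group rings and their augmentation ideals, see \cite{Pa}.

\section{Filtrations of group rings}\label{filt}

Throughout, $p$ is a prime and $[x,y]=xyx^{-1}y^{-1}$. An \emph{N-series} $\G$ of $G$ is a chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$. Put $I_0(\G,R)=R[G]$. For $n\ge1$, let $I_n(\G,R)$ be the $R$-span of the products
\[ (g_1-1)\cdots(g_r-1),\qquad g_k\in G_{n_k},\quad n_1+\dots+n_r\ge n . \]
These are ideals, and the subgroups $D_n(\G,R)=G\cap(1+I_n(\G,R))$ form an N-series with $G_n\subseteq D_n(\G,R)$. For the lower central series we recover the augmentation powers and the subgroups $D_n(G,R)$.

\medskip\noindent{\bf Weights.}
Suppose that $G$ is generated by a family of elements with positive integral weights, and give each inverse the same weight. Let $G_n$ be generated by the commutators in these elements and their inverses, of any length $\ge1$ and any bracketing, which have total weight $\ge n$. Each $G_n$ is normalised by the generators, and it follows that $\{G_n\}$ is an N-series. We call it the N-series \emph{defined by the weights}.

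\medskip\noindent{\bf Characteristic $p$.}
Given $\G$, we write
\[ \bar I_n=I_n(\G,\F_p),\qquad J_n=\prod_{ip^k\ge n}G_i^{p^k},\qquad L_n=J_n/J_{n+1}. \]
The following theorem is due to Jennings, Lazard and Quillen. For arbitrary N-series, see \cite[\S4.1 and Theorem 5.3]{Mas}.

\begin{theorem}\label{JLQ}
One has $D_n(\G,\F_p)=J_n$. Commutators and $p$-th powers make $L=\bigoplus L_n$ a restricted Lie algebra. The map $x\mapsto x-1$ induces an isomorphism of its restricted enveloping algebra $u(L)$ onto $\bigoplus_{n\ge0}\bar I_n/\bar I_{n+1}$.
\end{theorem}

We use two more classical facts. The first is the Hall--Petrescu formula \cite{Hall}: for $x_1,\dots,x_r$ in a group $B$ and $q\geq1$,
\begin{equation}\label{HP}
x_1^q\cdots x_r^q=(x_1\cdots x_r)^q\,c_2^{\binom q2}c_3^{\binom q3}\cdots c_q,\qquad c_k\in\gamma_k(B).
\end{equation}
The second is a case of the Lazard correspondence \cite{La}. If $A$ is an associative $\F_p$-algebra with $A^p=0$, then the truncated logarithm
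\[ \log y=\sum_{s=1}^{p-1}\frac{(-1)^{s-1}}{s}(y-1)^s \]
maps every subgroup of $1+A$ onto a Lie subring of $A$.

\section{An identification theorem in characteristic $p$}\label{ident}

Call a chain of subgroups $V_1\supseteq V_2\supseteq\cdots$ of $G$ \emph{admissible} if, for all $i,j\geq 1$,
\[ J_i\subseteq V_i,\qquad [V_i,J_j]\subseteq V_{i+j},\qquad (V_i\cap J_j)^p\subseteq V_{i+(p-1)j}. \]
The \emph{associated ideals} of $\F_p[G]$ are
\[ \vv_n=\sum_{i+j+k\ge n}\bar I_j(V_i-1)\bar I_k\qquad(i\ge1,\ j,k\ge0). \]
Note that $\bar I_n\subseteq\vv_n$ for $n\ge1$.

\begin{theorem}\label{id}
Let $G$ be a finite $p$-group, and let $\{V_n\}$ be an admissible chain with $V_n=1$ for large $n$. Then $G\cap(1+\vv_n)=V_n$ for all $n\geq1$.
\end{theorem}

\begin{proof}
For each $j$, the images of the subgroups $V_i\cap J_j$ form a flag in $L_j$. Choose a basis adapted to this flag, and represent each basis vector by an element of $V_i\cap J_j$ with $i$ maximal. List the resulting elements as $x_1,\dots,x_r$ in order of increasing $j$, and denote the pair $(i,j)$ belonging to $x_k$ by $(\nu_k,\omega_k)$.

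Dividing off one layer at a time, we can write every $x\in V_i\cap J_j$ as $x_1^{e_1}\cdots x_r^{e_r}$, where $0\le e_k<p$, and $e_k=0$ unless $\nu_k\ge i$ and $\omega_k\ge j$. Put $X_k=x_k-1$. The ordered monomials $X_1^{e_1}\cdots X_r^{e_r}$, $0\le e_k<p$, form a basis of $\F_p[G]$, and
\begin{quote}
$(*)$\quad if $x\in V_i\cap J_j$, then $x-1$ is a linear combination of non-empty words in letters $X_k$ with $\nu_k\ge i$ and $\omega_k\ge j$.
\end{quote}
Give a word $X_{k_1}\cdots X_{k_s}$ the \emph{degree} $\sum_t\omega_{k_t}$ and the \emph{height}
\[ \sum_t\omega_{k_t}+\max_t(\nu_{k_t}-\omega_{k_t}). \]
By $(*)$, every element of $\vv_n$ is a combination of words of height $\ge n$. We collect such a word by means of the identities
\[ X_lX_k=X_kX_l+([x_l,x_k]-1)(1+X_k)(1+X_l),\qquad X_k^p=x_k^p-1, \]
expanding the right-hand sides by $(*)$. Since
\[ [x_l,x_k]\in V_{\max(\nu_l+\omega_k,\,\nu_k+\omega_l)}\cap J_{\omega_k+\omega_l},\qquad x_k^p\in V_{\nu_k+(p-1)\omega_k}\cap J_{p\omega_k}, \]
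neither the degree nor the height decreases. Each new word has larger degree, or the same degree and fewer letters, or the same letters and fewer inversions. Words of large degree vanish, so the process stops.

Thus $\vv_n$ lies in the span of the ordered monomials of height $\ge n$. The coefficient of $X_k$ in $x=x_1^{e_1}\cdots x_r^{e_r}$ is $e_k$. If $x-1\in\vv_n$, it follows that $e_k=0$ whenever $\nu_k<n$, and so $x\in V_n$. The other inclusion is clear.
\end{proof}

\section{Dimension subgroups modulo $p^2$}\label{modp2}

In this section $R=\Z/p^2$, $I_n=I_n(\G,R)$ and $D_n=D_n(\G,R)$. For $n\ge2$, let $W_n$ be the set of all $x\in G$ for which there are $i,j\ge1$ with
\[ x\in J_j,\qquad x^p\in D_i,\qquad i\le pj,\qquad i<n\le i+(p-1)j. \]

\begin{theorem}\label{main}
For every group $G$, every N-series $\G$ of $G$ and every $n\ge2$,
\begin{equation}\label{rec}
D_n=G_n\cdot\prod_{i=1}^{n-1}[D_i,G_{n-i}]\cdot\langle w^{p^2}\mid w\in W_n\rangle .
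\end{equation}
\end{theorem}

For the lower central series, the three subgroups lemma shows that the first two factors together equal $[D_{n-1},G]$. This gives the formula stated in the introduction. Before the proof we record a consequence, which follows by induction on $n$.

\begin{cor}\label{expp2}
If $G^{p^2}=1$, then $D_n(\G,\Z/p^2)=G_n$ for all $n$.
\end{cor}

Multiplication by $p$ identifies $\F_p[G]$ with $pR[G]$. Define
\[ \uu_n=\{a\in\F_p[G]\mid pa\in I_n\},\qquad U_n=J_{\lceil n/p\rceil}\cap(1+\uu_n). \]
Then $\bar I_n\subseteq\uu_n$ and $\bar I_j\uu_i\bar I_k\subseteq\uu_{i+j+k}$, and $U_n$ is a normal subgroup of $G$.

\begin{lemma}\label{U}
{\rm(i)} Let $x\in G$, $x-1\in\uu_k$ and $x-1\equiv a\pmod p$ with $a\in I_1$. Then
\[ x^p-1\equiv p(x-1)+a^p\pmod{I_{k+1}}. \]

{\rm(ii)} $U_n=\{x\in J_{\lceil n/p\rceil}\mid x^p\in D_n\}$.

{\rm(iii)} The chain $\{U_n\}$ is admissible.

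{\rm(iv)} $W_n$ is the union of the subgroups $U_i\cap J_j$ with $i+(p-1)j\ge n$, and $w^{p^2}\in D_n$ for all $w\in W_n$.
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{binom}
x^p-1=p\log x+(x-1)^p,
\end{equation}
and $p\log x\equiv p(x-1)$ modulo $I_{k+1}$. Write $x-1=a+pb$ with $b\in I_1$. Then $(x-1)^p-a^p=\sum_{s+t=p-1}p\,a^sba^t$. This lies in $I_{k+1}$, because $pa=p(x-1)\in I_k$.

(ii) For $x\in J_{\lceil n/p\rceil}$ we may take $a\in I_{\lceil n/p\rceil}$, so that $a^p\in I_n$. If $x\in U_n$, then $x^p\in D_n$ by (i). If $x^p\in D_n$, then (i) gives $x-1\in\uu_k$ successively for $k=1,\dots,n$.

(iii) This follows from Theorem \ref{JLQ} and the identities $x^p-1=(x-1)^p$ and $[x,y]-1=[x-1,y-1]x^{-1}y^{-1}$ in $\F_p[G]$.

(iv) If $x\in U_i\cap J_j$, we may replace $i$ by $\min(i,n-1)$, and then $j$ by $\max(j,\lceil i/p\rceil)$. Now use (ii) and (iii).
\end{proof}

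We write $\bar y$ for the class of $y\in J_m$ in $L_m$.

\begin{lemma}\label{roots}
{\rm(i)} Let $n=pm$ and $\eta\in L_m$. If $\eta^{[p]}$ lies in the image of $D_n$ in $L_n$, then $\eta=\bar y$ for some $y\in U_n$.

{\rm(ii)} Let $n\geq1$ and $x\in D_n\cap J_{n+1}$. Then there is $y\in U_n$ with
\[ x-1\equiv p(y-1)\equiv y^p-1\pmod{I_{n+1}}. \]
\end{lemma}

\begin{proof}
Call $y$ \emph{$m$-pure} if $y=g^{p^k}$ with $g\in G_i$ and $ip^k\ge m$. By the definition of $J_n$, every element of $J_n$ is congruent modulo $G_n$ to a product of $p$-th powers of $\lceil n/p\rceil$-pure elements.

If $y=g^{p^k}$ is $m$-pure, then $y-1\equiv(g-1)^{p^k}\pmod p$ in the commutative ring $R[\langle g\rangle]$. Hence $(y-1)^p=(g-1)^{p^{k+1}}\in I_{pm}$, and (\ref{binom}) gives $y^p\equiv1+p\log y$ modulo $I_{pm}$. Now let $y_1,\dots,y_r$ be $m$-pure. The Lazard correspondence for $\bar I_m/\bar I_{pm}$ provides $y\in J_m$ with $\log y\equiv\sum\log y_k$ modulo $\bar I_{pm}$. Then
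\begin{equation}\label{logsum}
y_1^p\cdots y_r^p\equiv1+p\log y\pmod{I_{pm}},\qquad \bar y=\bar y_1+\dots+\bar y_r .
\end{equation}
Note that $p\log y\in I_n$ implies $y-1\in\uu_n$, since $y-1\in\uu_k$ gives $\log y\equiv y-1$ modulo $\uu_{k+1}$.

(i) Write $\eta=\sum\bar y_k$ with $m$-pure elements $y_k$. As a restricted Lie algebra, $L$ is generated by the Lie subalgebra formed by the images of the $G_i$. So $[L,L]$ lies in this subalgebra. By Jacobson's formula, $\eta^{[p]}-\sum\bar y_k^{[p]}$ therefore lies in the image of $G_n$. Hence $\prod y_k^p\in D_nJ_{n+1}$. After appending some $(m+1)$-pure elements to the list, which does not change $\sum\bar y_k$, we have $\prod y_k^p\in D_n$. Now apply (\ref{logsum}).

(ii) Take $m=\lceil(n+1)/p\rceil$. By (\ref{logsum}), $x-1\equiv p\log y$ modulo $I_{n+1}$ for some $y\in J_m$. As $x\in D_n$, we get $y\in U_n$ and the first congruence. The second is Lemma \ref{U}(i) with $a\in I_m$.
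\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to finite $p$-groups.}
Define $M_1=G$, and define $M_n$ recursively by the right-hand side of (\ref{rec}), with $M_i$ in place of $D_i$ both there and in $W_n$. By induction, $\{M_n\}$ is a descending chain of normal subgroups with $M_n\subseteq D_n$. We must show that $M_n=D_n$.

An element $x\in D_n$ lies in the $n$-th dimension subgroup of some finitely generated subgroup $H$, with the series $\{H\cap G_i\}$, and $M_n(H)\subseteq M_n(G)$. So we may assume that $G$ is finitely generated. Induction on $k$ gives $G^{p^{k+1}}\subseteq M_{p^k}$: take $w=g^{p^{k-1}}$ and $i=j=p^{k-1}$. Thus $G/M_n$ is a finite $p$-group. For the image of $\G$ in this group, induction on $i\le n$ gives $M_i(G/M_n)=M_i/M_n$.

It therefore suffices to prove (\ref{rec}) when $G$ is a finite $p$-group and $G_k=1$ for large $k$. Then $I_k$, $\uu_k$ and $U_k$ are trivial for large $k$. Let $K_n$ be the right-hand side of (\ref{rec}), with $K_1=G$. Since $K_{n+1}\subseteq K_n\subseteq D_n$, it is enough to show that
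\begin{equation}\label{goal}
D_n=K_nD_{n+1}\qquad\text{for all }n\geq2.
\end{equation}

\emph{Step 2: the graded ring.}
Let $\A=\bigoplus_{n\geq0}\A_n$, where $\A_n=I_n/I_{n+1}$, and write $\{a\}$ for the class of $a\in I_n$ in $\A_n$. The map $x\mapsto\{x-1\}$ embeds $D_n/D_{n+1}$ in $\A_n$ and turns commutators into Lie brackets. Let $\Lambda_n$ be the image of $G_n$. The Lie ring $\Lambda=\bigoplus\Lambda_n$ generates the ring $\A$.

Let $P_n$ be the additive span of $p\A_n$ and the elements $\xi^{p^k}$ with $\xi\in\Lambda_i$, $ip^k=n$, and let $P=\bigoplus_{n\geq1}P_n$. We agree that $P_{n/p}=0$ and $L_{n/p}=0$ if $p\nmid n$. Jacobson's formula and the identity $\ad(\xi^p)=(\ad\xi)^p$ hold in $\A/p\A$. They show that the image of $P$ there is a restricted Lie algebra, and that
\begin{equation}\label{PP}
[P,P]\subseteq\Lambda+p\A,\qquad(\alpha+\alpha')^p\equiv\alpha^p+\alpha'^p\pmod{\Lambda+p\A}
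\end{equation}
for $\alpha,\alpha'\in P$. In particular,
\begin{equation}\label{Pn}
P_n=\Lambda_n+p\A_n+\{\alpha^p\mid\alpha\in P_{n/p}\}.
\end{equation}

Reduction modulo $p$ gives a surjection $\rho:\A\to u(L)$ with $\rho(P)=L$. Its kernel in degree $n$ consists of the classes $\{pa\}$, $a\in\uu_n$. Moreover, \emph{the ideal $\Ker\rho$ is generated by $p$ and $P\cap\Ker\rho$.} Indeed, the quotient of $\A$ by these elements receives a restricted homomorphism from $L$ whose image generates it. So it receives a surjection from $u(L)$, and the composite of this surjection with $\rho$ is the identity.

Let $y\in U_n$, and choose $\alpha\in P_{n/p}$ with $\rho(\alpha)=\bar y\in L_{n/p}$. If $p\mid n$, then $\alpha$ has a representative congruent to $y-1$ modulo $p$. If $p\nmid n$, then $y-1$ is congruent modulo $p$ to an element of $I_{\lceil n/p\rceil}$, whose $p$-th power lies in $I_{n+1}$. In both cases Lemma \ref{U}(i) gives
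\begin{equation}\label{power}
\{y^p-1\}=\{p(y-1)\}+\alpha^p\qquad\text{in }\A_n .
\end{equation}

\emph{Step 3: an admissible chain.}
Let $\mm_n\subseteq\A_n$ be the sum of $p\A_n$ and the image of $K_n$. By (\ref{PP}) and (\ref{power}), the map
\[ \pi:U_n\to\A_n/\mm_n,\qquad y\mapsto\{y^p-1\}, \]
is a homomorphism. Let $V_n$ be its kernel, so that $U_{n+1}\subseteq V_n\subseteq U_n$. We check that $\{V_n\}$ is admissible.

If $y\in J_n$, we may take $\alpha=0$ in (\ref{power}), and $\{p(y-1)\}\in p\A_n$. So $J_n\subseteq V_n$. If $x\in U_i\cap J_j$ and $n=i+(p-1)j$, then $x^{p^2}\in K_n$. So $x^p\in V_n$.

Finally, let $y=[x,w]$, where $x\in U_i$, $w\in J_j$ and $n=i+j$. Since $y\in J_{\lceil i/p\rceil+j}$, we may again take $\alpha=0$. Choose $\beta\in P_j$ with $\rho(\beta)=\bar w$. Applying (\ref{power}) to $y$, and then to $x$, we obtain
\[ \{y^p-1\}=[\{p(x-1)\},\beta]=[\{x^p-1\},\beta]-[\alpha'^p,\beta] \]
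for some $\alpha'\in P$. The last term lies in $\mm_n$ by (\ref{PP}). Modulo $p$, the term before it is a combination of elements $(\ad\xi)^{p^k}\{x^p-1\}$ with homogeneous $\xi\in\Lambda$. As $x^p\in D_i$, these lie in the image of $\prod_s[D_s,G_{n-s}]$. So $y\in V_n$.

\emph{Step 4: $U_n=V_n$.}
Let $\kappa\in P_n\cap\Ker\rho$. By (\ref{Pn}), $\kappa\equiv\{g-1\}+\alpha^p$ modulo $p\A_n$, where $g\in G_n$ and $\alpha\in P_{n/p}$. Then $\rho(\alpha)^{[p]}=-\bar g$. By Lemma \ref{roots}(i), $\rho(\alpha)=\bar y$ for some $y\in U_n$; we take $y=1$ if $p\nmid n$. Now $gy^p\in D_n\cap J_{n+1}$, and Lemma \ref{roots}(ii) provides $y_1\in U_n$ with
\[ \{g-1\}+\{y^p-1\}=\{p(y_1-1)\}=\{y_1^p-1\}. \]
Hence $v=y_1y^{-1}$ lies in $V_n$. By (\ref{power}), $\kappa\equiv\{p(v-1)\}$ modulo $p\A_n$.

Thus $\Ker\rho$ is generated by $p$ and the elements $\{p(v-1)\}\in\A_i$ with $v\in V_i$. In terms of the ideals $\vv_n$ associated with $\{V_n\}$, this says that $\uu_n=\vv_n+\uu_{n+1}$ for all $n\geq1$. Therefore $\uu_n=\vv_n$, and Theorem \ref{id} gives $U_n=V_n$.

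\emph{Step 5: proof of {\rm(\ref{goal})}.}
Let $x\in D_n$. By (\ref{Pn}), its image in $L_n$ has the form $\bar g+\eta^{[p]}$ with $g\in G_n$ and $\eta\in L_{n/p}$. The two parts of Lemma \ref{roots} now show that $x\equiv gy^py_1^p$ modulo $D_{n+1}$, with $y,y_1\in U_n$. By Step 4, $\{x-1\}\in\mm_n$.

Multiplying $x$ by an element of $K_n$, we may assume that $\{x-1\}\in p\A_n$. Then $x\in J_{n+1}$, and Lemma \ref{roots}(ii) gives $\{x-1\}=\{p(y-1)\}$ for a new element $y\in U_n$. This element satisfies
\[ y-1\in\bar I_n+\uu_{n+1}. \]

The chain $V_i'=J_iU_{i+1}$ is admissible. Only the condition on powers needs checking. Let $v=su\in J_j$ with $s\in J_i$ and $u\in U_{i+1}$. If $j\ge i$, then $v^p\in J_{pj}\subseteq J_{i+(p-1)j}$. If $j<i$, then $u\in J_j$, and in $\F_p[G]$
\[ v^p-u^p=(v-1)^p-(u-1)^p\in\bar I_{i+(p-1)j}. \]
So $v^p\in J_{i+(p-1)j}\,u^p\subseteq V'_{i+(p-1)j}$.

The $n$-th ideal associated with $\{V'_i\}$ contains $\bar I_n+\vv_{n+1}=\bar I_n+\uu_{n+1}$. By Theorem \ref{id}, $y\in sU_{n+1}$ for some $s\in J_n$. Consequently
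\[ \{x-1\}=\{p(s-1)\}=\{s^p-1\}. \]
This expression is additive in $s\in J_n$. The group $J_n$ is generated by $G_n$ and the elements $w^p$ with $w\in J_{\lceil n/p\rceil}\subseteq W_n$. The $p$-th powers of all these generators lie in $K_n$. Hence $x\in K_nD_{n+1}$.
\end{proof}

\noindent{\bf Remark.} By the Chinese remainder theorem, Theorems \ref{JLQ} and \ref{main} identify $D_n(\G,\Z/m)$ for every cube-free $m$.

\section{Integral dimension quotients}\label{integral}

\begin{theorem}\label{cubefree}
Let $G$ be a group whose derived subgroup has finite cube-free exponent. Then $D_n(\G,\Z)=G_n$ for every N-series $\G$ of $G$ and every $n$. In particular, $D_n(G)=\gamma_n(G)$ for all $n$.
\end{theorem}

Reduction modulo $p^2$ does not suffice here, since the elements $w^{p^2}$ in (\ref{rec}) may be non-trivial commutators. We shall pass to a central extension and use the following result.

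\begin{prop}\label{single}
Let $\mathcal H=\{H_i\}$ be an N-series of a group $H$ with $H_n=1$, $n\ge2$, and suppose that $(H')^{p^2}=1$. Then every element of $D_n(\mathcal H,\Z/p^2)$ is a $p^2$-th power in $H$.
\end{prop}

\begin{proof}
Put $N=H'$ and $N_i=N\cap H_i$. We use the notation of section \ref{modp2}, indicating the group whenever it is not $H$. By Corollary \ref{expp2}, $D_k(N)=N_k$ for all $k$.

For a fixed $x\in H$, let $H$ act on $R[N]$ and on $\F_p[N]$ by
\[ h*f=hfh^{-1}[h,x]. \]
This is the conjugation action on the coset $Nx$, and $(h-1)*1=[h,x]-1$. Let $\{\ff_k\}$ be one of the chains $\{I_k(N)\}$, $\{\bar I_k(N)\}$, $\{\uu_k(N)\}$. For $h\in H_i$ and $f\in\ff_k$ we have
\[ (h-1)*f=(hfh^{-1}-f)[h,x]+f([h,x]-1)\in\ff_{k+i}. \]
It follows that
\begin{quote}
$(**)$\quad if $[h,x]-1\in\ff_{i+s}$ for all $i\geq1$ and $h\in H_i$, then $I_i*1\subseteq\ff_{i+s}$ for all $i\geq1$.
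\end{quote}
First take $x\in H_s$ and $\ff_k=I_k(N)$. We find that $[h,x]-1$ lies in $I_{i+s}(N)$, $\bar I_{i+s}(N)$ or $\uu_{i+s}(N)$ when $h$ lies in $D_i$, $J_i$ or $U_i$, respectively. In particular $[D_i,H_{n-i}]\subseteq N_n=1$. By Theorem \ref{main},
\begin{equation}\label{gen}
D_n=\langle w^{p^2}\mid w\in W_n\rangle .
\end{equation}
The other two conclusions allow us to apply $(**)$ again, with $x\in J_s$, $\ff_k=\bar I_k(N)$, and with $x\in U_s$, $\ff_k=\uu_k(N)$. This gives
\begin{equation}\label{comm}
[J_i,J_s]\subseteq1+\bar I_{i+s}(N),\qquad[J_i,U_s]\subseteq1+\uu_{i+s}(N).
\end{equation}

Form the group $\Gamma=N\rtimes H$ with the N-series $\Gamma_i=N_i\rtimes H_i$. It acts on $R[N]$, with $N$ acting by left multiplication and $H$ by conjugation, and $(\Gamma_i-1)I_k(N)\subseteq I_{k+i}(N)$ for $k\geq0$. Evaluating at $1$, we see that the normal factor $N$ satisfies
\begin{equation}\label{faithful}
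N\cap D_n(\Gamma)\subseteq D_n(N)=1 .
\end{equation}

The set $W_n$ is closed under inversion and conjugation. Let $B\subseteq H$ be the subgroup it generates. For $k\ge2$ we regard $\gamma_k(B)$ as a subgroup of the normal factor $N$ of $\Gamma$. Let $\bb$ be the ideal of $R[\Gamma]$ generated by the elements $w-1$, where $w\in W_n$ is taken in the factor $H$. Let $\cc$ be the ideal generated by the elements $[w,w']-1$, where $w,w'\in W_n$ and $[w,w']$ is taken in the factor $N$. Put
\[ \cc_k=\sum_{s+t=k-2}\bb^s\cc\,\bb^t . \]
Since $\gamma_k(B)$ is generated by left-normed commutators of $k$ elements of $W_n$, we have $\gamma_k(B)\subseteq1+\cc_k$.

We claim that
\begin{equation}\label{pb}
p\,\bb^p+p\,\cc_p\subseteq I_n(\Gamma).
\end{equation}
Each spanning element of $\bb^p$ or $\cc_p$ involves $p$ elements $w_k\in U_{i_k}\cap J_{j_k}$ with $i_k+(p-1)j_k\ge n$. Number them so that $j_1$ is least. By (\ref{comm}), the reduction of the spanning element modulo $p$ lies in $\uu_{i_1+j_2+\dots+j_p}(\Gamma)\subseteq\uu_n(\Gamma)$. This proves (\ref{pb}).

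Let $l=\lceil n/p^2\rceil$. The inequalities defining $W_n$ give $n\le(2p-1)j\le p^2j$, so $W_n\subseteq J_l$. By (\ref{comm}),
\[ \bb\subseteq I_l(\Gamma)+pR[\Gamma],\qquad\cc\subseteq I_{2l}(\Gamma)+pR[\Gamma]. \]
Together with (\ref{pb}), this shows that $\gamma_p(B)\subseteq U_n(\Gamma)$. By Lemma \ref{U}(ii) and (\ref{faithful}), $\gamma_p(B)^p=1$.

Next, consider a product $f_1\cdots f_r$ with one factor in $\cc$ and $p^2-2$ factors in $\bb$. Write $f_s=a_s+pb_s$, where $a_s$ lies in $I_{2l}(\Gamma)$ or $I_l(\Gamma)$ accordingly. Since $p^2=0$ in $R$,
\[ f_1\cdots f_r=a_1\cdots a_r+\sum_s p\,f_1\cdots f_{s-1}b_sf_{s+1}\cdots f_r . \]
The first term lies in $I_{p^2l}(\Gamma)$. The others lie in $p\,\bb^p+p\,\cc_p$, because $p^2-2\ge p$. Thus $\cc_{p^2}\subseteq I_n(\Gamma)$, and (\ref{faithful}) gives $\gamma_{p^2}(B)=1$.

The coefficient $\binom{p^2}k$ is divisible by $p^2$ for $0<k<p$, and by $p$ for $0<k<p^2$. So all the correction terms in (\ref{HP}) vanish for $q=p^2$, and $x\mapsto x^{p^2}$ is an endomorphism of $B$. The assertion now follows from (\ref{gen}).
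\end{proof}

\begin{proof}[Proof of Theorem \ref{cubefree}]
Let $z\in D_n(\G,\Z)$, $n\ge2$. As before, we may assume that $G$ is finitely generated. The nilpotent group $G/G_n$ is then residually of prime power order. So we may assume that $G$ is a finite $p$-group with $G_n=1$ and $(G')^{p^2}=1$, and we must show that $z=1$.

Let $A$ be a free Abelian group mapping onto $G/G'$, and let $H=G\times_{G/G'}A$. Let $C$ be the kernel of $H\to G$. The kernel of $H\to A$ is $H'=G'\times1$. Let $H_i$ be the inverse image of $G_i$ for $i<n$, and put $H_i=1$ for $i\ge n$. This is an N-series $\mathcal H$, because $H'\cap C=1$.

Write $\mathfrak h$ for the augmentation ideal of $\Z[H]$. The ideal $I_n(\mathcal H,\Z)$ maps onto $I_n(\G,\Z)$. It contains $(C-1)\mathfrak h$, since $C\subseteq H_{n-1}$. Every element of the kernel of $\Z[H]\to\Z[G]$ is congruent modulo $(C-1)\mathfrak h$ to some $c-1$ with $c\in C$. It follows that $z$ has a preimage $\tilde z\in D_n(\mathcal H,\Z)$.

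As $H_n=1$, we have $I_n(\mathcal H,\Z)\subseteq\mathfrak h^2$, and so $\tilde z\in H'$. By Proposition \ref{single}, $\tilde z=w^{p^2}$ for some $w\in H$. Since $H/H'\cong A$ is torsion-free, $w\in H'$. Hence $\tilde z=1$.
\end{proof}

\section{Forms on Lie powers}\label{forms}

We now prepare the examples which show that Theorem \ref{cubefree} is sharp. They are in the tradition of P.~M.~Cohn's Lie algebras which do not embed in their enveloping algebras \cite{Co}, and they use the device of giving large weights to powers of generators, as in \cite{BM}. The closest construction is that of \cite[\S5]{Tu}. It also starts from a $p$-linear form which vanishes when certain vectors are repeated, and it adjoins two basis vectors for each pair of indices. That construction works modulo a large power of $p$; what we need is to stay within $p^3$.

Let $V$ be a finite-dimensional vector space over $\F_p$, and let $\Lie_p(V)\subseteq V^{\otimes p}$ be its $p$-th Lie power. The left-normed bracket $\theta:V^{\otimes p}\to\Lie_p(V)$ is given by an element of the group ring of the symmetric group $S_p$.

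Call a linear form $\lambda$ on $V^{\otimes p}$ a \emph{bracket form} if it factors through $\theta$ and, when $p$ is odd, it is a sum of forms each of which is antisymmetric in some three of the $p$ positions. The pull-back of a bracket form along an $S_p$-equivariant linear map of tensor powers is again a bracket form. For odd $p$, a bracket form vanishes on $W^{\otimes p}$ for every subspace $W$ of dimension $\le2$.

Call an $S_p$-stable subspace $\Phi\subseteq V^{\otimes p}$ \emph{anomalous} if there are a bracket form $\lambda$ and a tensor $t$ with
\[ \lambda(\Phi)=0,\qquad\theta(t)\in\Phi,\qquad\lambda(t)\ne0 . \]
For a set $Q$ of homogeneous tensors of degree $\le p$, let $(Q)$ be the $S_p$-stable subspace generated by all $q\otimes V^{\otimes(p-\deg q)}$, $q\in Q$.

\begin{lemma}\label{squares}
There are a space $T$ and vectors $u_1,\dots,u_r\in T$ such that $(Q)$ is anomalous for $Q=\{u_1\otimes u_1,\dots,u_r\otimes u_r\}$.
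\end{lemma}

\begin{proof}
For $p=2$, take a plane with basis $a,b$, the vectors $a$, $b$, $a+b$, the form $\lambda=\det$ and the tensor $t=a\otimes b$.

Let $p$ be odd. Let $T_0$ have basis $a,b,c$, let $\xi$ be the coordinate of $c$, and put $c'=c+a$. We first show that $(Q_0)$ is anomalous for
\[ Q_0=\{a\otimes a,\ b\otimes b,\ (a+b)\otimes(a+b),\ c^{\otimes(p-1)},\ c'^{\,\otimes(p-1)}\}. \]
Define
\[ \lambda_0(v_1\otimes\dots\otimes v_p)=\sum_{j=3}^p\det(v_1,v_2,v_j)\prod_{i\ge3,\ i\ne j}\xi(v_i). \]
This form is alternating in $v_1,v_2$ and symmetric in $v_3,\dots,v_p$. By Cramer's rule, the cyclic sum of $\det(v_1,v_2,v_j)\xi(v_3)$ over $v_1,v_2,v_3$ is $\det(v_1,v_2,v_3)\xi(v_j)$, for $j\geq4$. So the cyclic sum of $\lambda_0$ over $v_1,v_2,v_3$ is
\[ (3+(p-3))\det(v_1,v_2,v_3)\prod_{i\ge4}\xi(v_i)=0. \]
These are the defining relations of the $p$-th component of the free metabelian Lie algebra. Hence $\lambda_0$ factors through that component, and it is a bracket form. It vanishes if two arguments equal the same vector of $\Ker\xi$, or if $p-1$ arguments are equal. Thus it vanishes on $(Q_0)$.

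Consider the Lie element
\[ \ell=\sum_{j=1}^{p-1}\frac{(-1)^j}{j}\big[(\ad c)^{j-1}a,\ (\ad c)^{p-1-j}b\big]. \]
In the metabelian quotient only the terms $j=1$ and $j=p-1$ survive, and $\ell$ becomes $-(\ad c)^{p-2}[a,b]$. Hence $\lambda_0(t_0)=p-2\ne0$ whenever $\theta(t_0)=\ell$.

To see that $\ell\in(Q_0)$, let $e_{ij}$ be the word with $a$ in position $i$, with $b$ in position $j$, and with $c$ elsewhere. Modulo $(Q_0)$,
\begin{equation}\label{eij}
e_{ji}\equiv-e_{ij},\qquad\sum_{i\ne j}e_{ij}\equiv0\quad\text{for each }j.
\end{equation}
The second relation comes from expanding $(c+a)^{\otimes(p-1)}$. For $i<j$, encode $e_{ij}$ by the monomial $X^{i-1}Y^{j-i-1}Z^{p-j}$. By the first relation, $[(\ad c)^ka,(\ad c)^lb]$ is congruent to the tensor encoded by
\[ (X-Y)^k(Y-Z)^l+(X-Y)^l(Y-Z)^k. \]
The coefficient $(-1)^j/j$ is unchanged by $j\mapsto p-j$. So $\ell$ is congruent to the tensor encoded by $2f$, where
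\[ f=\sum_{j=1}^{p-1}\frac1j(X-Y)^{j-1}(Z-Y)^{p-1-j}. \]
Put $\eta_j=\sum_{1\le s<j}1/s$. We claim that
\begin{equation}\label{harm}
f=\sum_{1\le i<j\le p}(\eta_j-\eta_i)X^{i-1}Y^{j-i-1}Z^{p-j}.
\end{equation}
The two sides have degree $<p$ and agree for $Y=0$. It therefore suffices to check that the derivation $\partial_X+\partial_Y+\partial_Z$, which kills $f$, also kills the right-hand side. The coefficient of $X^{i-1}Y^{j-i-1}Z^{p-j-1}$ in the derivative is
\begin{multline*}
i(\eta_{j+1}-\eta_{i+1})+(j-i)(\eta_{j+1}-\eta_i)-j(\eta_j-\eta_i)\\
=j(\eta_{j+1}-\eta_j)-i(\eta_{i+1}-\eta_i)=0 .
\end{multline*}
This proves (\ref{harm}). By (\ref{eij}), $\ell\equiv2\sum_j\eta_j\sum_{i\ne j}e_{ij}\equiv0$.

It remains to replace the relations of degree $p-1$ by squares. Let $T$ have basis $b,c_1,\dots,c_{p-2},c'_1,\dots,c'_{p-2}$. Define $\iota:T_0\to T$ by
\[ b\mapsto b,\qquad c\mapsto\sum c_s,\qquad c'\mapsto\sum c'_s. \]
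Let $Q$ consist of the squares of $c_s$, $c_s'$, $\iota(a)$, $b$ and $\iota(a+b)$. A word of length $p-1$ in the $c_s$, or in the $c'_s$, has a repeated letter. So $\iota$ maps $(Q_0)$ into $(Q)$.

Define a linear map $\sigma$ from the tensor algebra of $T$ to that of $T_0$ as follows. A word in which some $c_s$ or $c'_s$ is repeated is sent to $0$. In any other word, with $i$ letters $c_s$ and $j$ letters $c'_s$, erase the subscripts and multiply by $(p-2-i)!\,(p-2-j)!$. This map commutes with permutations, and $\sigma(1)=1$ by Wilson's theorem. For $v\in\{b,c,c'\}$, and hence for all $v\in T_0$, counting the unused subscripts gives
\[ \sigma(\iota(v)\otimes w)\equiv v\otimes\sigma(w) \]
modulo words in $b,c,c'$ containing $c$ or $c'$ at least $p-1$ times. Thus $\sigma$ maps $(Q)$ into $(Q_0)$, and $\sigma\iota(t_0)\equiv t_0$ modulo $(Q_0)$. The form $\lambda_0\sigma$ and the tensor $\iota(t_0)$ show that $(Q)$ is anomalous.
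\end{proof}

\begin{prop}\label{gadget}
There are a space $V$ with a basis $\mathcal B$, a function $\beta:\mathcal B\to\Z_{\geq0}$ and a finite set $M\subseteq V$ such that the following tensors generate an anomalous $S_p$-stable subspace $\Phi$:
\begin{itemize}
\item[(a)] $m\otimes m'\otimes v_3\otimes\dots\otimes v_p$, where $m,m'\in M$, $v_k\in\mathcal B$ and $\beta(v_k)=0$;
\item[(b)] $v_1\otimes\dots\otimes v_p$, where $v_k\in\mathcal B$ and $\beta(v_1)>\beta(v_2)+\dots+\beta(v_p)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $T$, $u_s$ and $Q$ from Lemma \ref{squares}, and put $u_{-s}=u_s$. Let $\mathcal B$ consist of a basis of $T$ and new vectors $y_{st}$, where $s,t\in\{\pm1,\dots,\pm r\}$ and $t\ne\pm s$. Let $\beta$ vanish on the basis of $T$. Number the unordered pairs $\{s,t\}$ by distinct positive integers, and let $\beta(y_{st})=\beta(y_{ts})$ be the number of $\{s,t\}$. Let $M$ consist of the vectors
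\[ m_s=u_s+\sum_ty_{st}. \]

The difference $m_s\otimes m_{-s}-u_s\otimes u_s$ is a combination of tensors $v\otimes v'$ with $v,v'\in\mathcal B$ and $\beta(v)\ne\beta(v')$. Hence $\Phi$ contains the subspace $(Q)$ of $T^{\otimes p}$.

Define an $S_p$-equivariant retraction $V^{\otimes p}\to T^{\otimes p}$ as follows. If a word in $\mathcal B$ contains exactly two new vectors, and these are $y_{st}$ and $y_{ts}$, replace them by $u_s$ and $u_t$ respectively and change the sign. Send every other word containing a new vector to $0$. This retraction kills the tensors (b). It kills a tensor (a) beginning with $m_s\otimes m_t$ if $t\ne\pm s$, and it maps such a tensor into $(Q)$ if $t=\pm s$. So it maps $\Phi$ into $(Q)$. Pulling back the bracket form of Lemma \ref{squares} completes the proof.
\end{proof}

\section{Exponent $p^3$}\label{cube}

\begin{theorem}\label{counter}
Let $q=p^3$ if $p$ is odd, and let $q=16$ if $p=2$. There is an integer $n$ for which the following hold.

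{\rm(i)} There is a finite $p$-group $E$ with $E^q=1$ and $(E')^{p^3}=1$ which has an N-series $\mathcal E=\{E_i\}$ with $E_n=1\ne D_n(\mathcal E,\Z)$.

{\rm(ii)} There is a finite $p$-group $G$ with $(G')^q=1$ and $\gamma_n(G)=1\ne D_n(G)$.
\end{theorem}

\begin{proof}
(i) Take $V,\mathcal B,\beta,M,\Phi$ from Proposition \ref{gadget}, together with a bracket form $\lambda$ and a tensor $t$ showing that $\Phi$ is anomalous. Let $F$ be the free nilpotent group of class $p$ on $\mathcal B$. Its subgroup $\gamma_p(F)$ is the $p$-th Lie power of the free Abelian group $F/F'$. So $\lambda$ defines a homomorphism $\gamma_p(F)\to\F_p$; let $K$ be its kernel.

Put $\bar F=F/K^{p^2}$, so that $\gamma_p(\bar F)$ has exponent $p^3$. Lift $\theta(t)$ to $z_0\in\gamma_p(F)$, and put $z=z_0^{p^2}$. Since $z_0\notin K$, the image of $z$ in $\bar F$ is non-trivial.

For $p=2$, let $E$ be the quotient of $\bar F$ by the central elements $v^8$, $v\in\mathcal B$. These generate a subgroup which meets $\bar F'$ trivially, so $z$ survives in $E$. We have $E^{16}=1$ by (\ref{HP}).

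For odd $p$, let $E=\bar F/\bar F^q$. We check that $z$ survives here too. Since $\lambda$ is a bracket form, $\gamma_p(\langle x,y\rangle)\subseteq K$ for all $x,y\in F$. Also $p^2\mid\binom qp$, and $q\mid\binom qk$ for $0<k<p$. If $x,y$ lie in a non-Abelian subgroup $B$ of $\bar F$, then (\ref{HP}) therefore expresses $x^qy^q$ as a product of $q$-th powers in $\langle xy,B'\rangle$. This subgroup has smaller class than $B$. By induction on the class, the $q$-th powers in any subgroup of $\bar F$ form a subgroup. If $x^q\in\gamma_p(\bar F)$, then $x\in\gamma_p(\bar F)$, because $F/\gamma_p(F)$ is torsion-free; hence $x^q=1$. Thus $\bar F^q\cap\gamma_p(\bar F)=1$.

In both cases $E$ is a finite $p$-group in which $z\ne1$, and both $E'$ and $E/E'$ have exponent dividing $p^3$. Put
\[ h=\max\beta,\qquad d=(p+1)(h+1),\qquad n=pd+2. \]
Lift each $m\in M$ to $\tilde m\in F$. Let $\mathcal E$ be the N-series of $E$ defined by the following weights, where $v\in\mathcal B$ and $m\in M$:
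\[ \operatorname{wt}(v)=d-\beta(v),\qquad\operatorname{wt}(\tilde m^p)=d+1,\qquad\operatorname{wt}(v^{p^2})=d+1+\beta(v). \]

We show that $E_n=1$. Commutators of length $>p$ are trivial. Those of length $<p$ have weight at most $(p-1)(d+1+h)<n$. A commutator of length $p$ is multilinear in its entries. It is therefore the $p^e$-th power of a commutator in elements $v^{\pm1}$ and $\tilde m^{\pm1}$, where each entry $\tilde m^{\pm p}$ contributes $1$ to $e$ and each entry $v^{\pm p^2}$ contributes $2$.

If $e\ge3$, the commutator is trivial. If $e\le1$, its weight is at most $pd+1$. If $e=2$ and its weight is at least $n$, then its entries correspond, up to order and sign, to a tensor of type (a) or (b). Every bracketing of such a tensor lies in $\theta(\Phi)$, so the commutator lies in $K^{p^2}$. This proves that $E_n=1$.

Let $\mathfrak e$ be the augmentation ideal of $\Z[E]$. Since $E=E_{d-h}$ and $(p+1)(d-h)=pd+p+1\ge n$, we have $\mathfrak e^{p+1}\subseteq I_n(\mathcal E,\Z)$. The quotient $\mathfrak e^p/\mathfrak e^{p+1}$ is killed by $p^3$. So there is a linear map
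\[ V^{\otimes p}\to\mathfrak e^p/\mathfrak e^{p+1},\qquad x_1\otimes\dots\otimes x_p\mapsto p^2(\tilde x_1-1)\cdots(\tilde x_p-1), \]
where $\tilde x_k\in E$ lifts $x_k$. It sends $\theta(t)$ to the class of $z-1$. It sends the tensors (a) and (b) to the classes of
\[ (\tilde m^p-1)(\tilde m'^p-1)\prod_{k\geq3}(v_k-1)\quad\text{and}\quad(v_1^{p^2}-1)\prod_{k\geq2}(v_k-1). \]
These products lie in $I_n(\mathcal E,\Z)$, in whichever order their factors are taken. As $\theta(t)\in\Phi$, we conclude that $z\in D_n(\mathcal E,\Z)$.

(ii) We pass from $\mathcal E$ to a lower central series, keeping track of the exponent; compare \cite[Lemma 6.1]{Tu}. Let $B\subseteq E^{\Z}$ be generated by the functions
\[ f_{g,k}:s\mapsto g^{\binom sk},\qquad g\in E_i,\quad0\le k<i<n. \]
Give $f_{g,k}$ the weight $i-k$, and let $\{B_j\}$ be the N-series defined by these weights. A commutator of weight $\ge n$ takes its values in $E_n$, so $B_n=1$.

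The generators have a common period which is a power of $p$. The shift $\tau$ satisfies $\tau(f_{g,k})=f_{g,k}f_{g,k-1}$, where $f_{g,-1}=1$. Hence $\tau$ is an automorphism of $p$-power order of the finite $p$-group $B$, and it acts trivially on each $B_j/B_{j+1}$. Put $G=B\rtimes\langle\tau\rangle$. Then $\gamma_j(G)\subseteq B_j$ for $j\ge2$. So $\gamma_n(G)=1$ and $(G')^q=1$.

Embed $E$ in $G$ by $g\mapsto f_{g,0}$. Since $[\tau,f_{g,k}]=f_{g,k-1}$, this maps $E_i$ into $\gamma_i(G)$. It therefore maps $D_n(\mathcal E,\Z)$ into $D_n(G)$.
\end{proof}

Theorems \ref{cubefree} and \ref{counter} together give the following criterion.

\begin{cor}\label{iff}
Let $m$ be a positive integer.

{\rm(i)} The equalities $D_n(\G,\Z)=G_n$, $n\geq1$, hold for all N-series of all groups with $(G')^m=1$ if and only if $m$ is cube-free.

{\rm(ii)} Suppose that $m\not\equiv8\pmod{16}$. The equalities $D_n(G)=\gamma_n(G)$, $n\geq1$, hold for all groups with $(G')^m=1$ if and only if $m$ is cube-free.
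\end{cor}

\noindent{\bf Remark.} For odd $p$, Theorem \ref{counter}(i) also shows that Theorem \ref{main} has no analogue over $\Z/p^3$ in which the extra generators are $p^3$-th powers. Two borderline questions about the lower central series are not settled here: whether $D_n(G)=\gamma_n(G)$ whenever $(G')^8=1$, and whether this holds whenever $G$ itself has exponent $p^3$.

\end{document}
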